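\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lo}{\mathsf{LO}}
\newcommand{\wo}{\mathsf{WO}}
\newcommand{\po}{\mathsf{PO}}
\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\To}{\Rightarrow}
\newcommand{\T}{\mathcal{T}}
\newcommand{\res}{\!\restriction\!}

\title{Bachmann-Howard derivatives without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

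\begin{document}

\begin{abstract}
Freund has shown that a linearization of a normal $\po$-dilator lifts to a linearization of its Kruskal derivative by a Bachmann-Howard derivative, provided that the dilator is flat. What happens without this proviso? We prove that his construction requires flatness, outside of an explicit degenerate case. We then remove the hypothesis, by letting linearizations act on partial orders that carry a linear extension. Every $\po$-dilator has a linearization in this sense, by structural Ramsey theory. If the dilator is normal, each such linearization has a Bachmann-Howard derivative, which linearizes the Kruskal derivative over an arbitrary partial order. Finally, we ask whether one of these linearizations must have maximal order type once sequences are replaced by trees. For general dilators the answer is negative, even in the flat case.
\end{abstract}

\maketitle

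\section{Introduction}

Many well partial orders of finite sequences or trees are least fixed points of some transformation of partial orders. Freund, Rathjen and Weiermann~\cite{frw} have isolated a general class of such transformations, the normal $\po$-dilators. If $W$ belongs to this class, its least fixed point can be formed over any partial order~$X$. The result is an order $\T W(X)$ of terms, generated by a bijection
\begin{equation*}
\iota_X+\kappa_X:X+W(\T W(X))\to\T W(X).
\end{equation*}
The transformation $\T W$ is again a normal $\po$-dilator, known as the Kruskal derivative of~$W$. Its iterates produce Friedman's gap condition~\cite{gap,simpson}. In~\cite{bh}, Freund has developed a counterpart for Girard's~\cite{girard} dilators on linear orders, called $\lo$-dilators below. This is the Bachmann-Howard derivative~$\vartheta D$, whose iterates produce collapsing functions from ordinal analysis.

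The two derivatives are tied together by the main general result of~\cite{bh}. Any natural family $\nu$ of order reflecting maps $D(X)\to W(X)$, indexed by the linear orders~$X$, lifts to a family $\nu^+$ of order reflecting maps $\vartheta D(X)\to\T W(X)$. Such a family is called a linearization if its members are surjective. According to~\cite[Theorem~4.8]{bh}, if $\nu$ is a linearization and $W$ is \emph{flat}, then $\nu^+$ is a linearization. Roughly speaking, flatness says that the underlying set of $W(X)$ does not depend on the order of~$X$. It fails for a construction as basic as the set of finite antichains, and~\cite[Example~4.6]{bh} shows that it cannot simply be deleted. The theorem also presupposes that some linearization of~$W$ is available, and it only covers fixed points over linear orders.

We shall remove all three restrictions. The source of the difficulty is that $W$ gets applied to the partial order $\T W(X)$, while $D$ only sees a linear extension of it. We therefore work with \emph{linearized orders}, i.\,e., with partial orders that come with a distinguished linear extension. A \emph{coherent linearization} $E$ of~$W$ selects a linear extension of~$W(P)$ for each linearized order~$P$, in a way that is preserved by embeddings. Our main results are as follows.
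\begin{enumerate}
\item Every $\po$-dilator $W$ has a coherent linearization. It can be chosen to extend any given family $\nu$ as above (Theorems~\ref{thm:existence} and~\ref{thm:main}).
\item If $W$ is normal, each coherent linearization $E$ of~$W$ has a Bachmann-Howard derivative~$\vartheta E$, which is a coherent linearization of~$\T W$. If $E$ extends~$\nu$, then $\vartheta E$ extends~$\nu^+$ (Theorems~\ref{thm:derivative} and~\ref{thm:main}).
\item For non-constant $D$, the family $\nu^+$ is itself a linearization if, and only if, $\nu$~is a linearization and $W$ is flat. There is an exact criterion for constant $D$ as well (Theorem~\ref{thm:flat}).
\end{enumerate}
Thus every Kruskal derivative is linearized by a Bachmann-Howard derivative. Normality is the only assumption left, and it is part of the definition of~$\T W$. The passage to linearized orders cannot be avoided: Example~\ref{ex:impossible} exhibits a Kruskal derivative that is not linearized by $\vartheta D$ for any $\lo$-dilator~$D$, by any family of maps.

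It is natural to ask whether $E$ can be chosen so that $\vartheta E(0)$ has the maximal order type of $\T W(0)$, where $0$ is the empty order. Van der Meeren, Rathjen and Weiermann~\cite{mrw-linear} have found that the unary collapsing functions do not attain the maximal order type of sequences with gap condition (see~\cite{uftring} for later work on these order types). In~\cite{bh} one finds the expectation that this defect disappears for trees. We obtain two results for general dilators.
\begin{enumerate}\setcounter{enumi}{3}
\item Even for flat dilators, the new linearizations can have arbitrarily large countable order type while all those from~\cite{bh} stay below a fixed countable ordinal (Proposition~\ref{prop:longer}).
\item Nevertheless, there is a flat normal dilator $W$, which preserves well partial orders and generates labelled binary trees, such that no $\vartheta E(0)$ has maximal order type. One can combine this example with any countable normal dilator that preserves well partial orders (Theorem~\ref{thm:not-maximal}).
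\end{enumerate}
So no lower bound on the growth of a countable dilator guarantees maximality. This says nothing against the expectation for Friedman's trees themselves. Nor does it refute the conjecture in~\cite{mrw-bachmann}, which concerns a specific inductively generated class of transformations.

Let us indicate where our tools come from. The lifting $\nu\mapsto\nu^+$ extends a construction in~\cite[Theorem~4.5]{frw}, and a functorial treatment of tree embeddings and path orders goes back to Hasegawa~\cite{hasegawa}. The order in Lemma~\ref{lem:path} is a version of the semantic path order of Kamin and L\'evy~\cite{kamin-levy}. For~(1) we use the Ramsey theorem for finite linearized orders~\cite{nesetril-rodl,ptw,sokic}. Combining such a theorem with compactness is a standard way to obtain invariant objects~\cite{bpt,kpt}. Invariant linear extensions have also been studied for actions of abelian groups~\cite{pruss}. The examples in~(4) and~(5) use Sierpi\'nski's device of intersecting two linear orders on the same set. We are not aware of an earlier result that weakens the flatness assumption in~\cite{bh}.

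\section{Theory, part~1: coherent linearizations and their derivatives}\label{sect:theory-1}

In this section we prove that coherent linearizations exist, and we construct their derivatives. We first fix terminology from~\cite{gap,bh}.

A function $f:X\to Y$ between partial orders is a quasi embedding if $f(x)\leq f(y)$ implies $x\leq y$. Such a function is injective. A $\po$-dilator is an endofunctor $W$ of the category of partial orders and quasi embeddings, subject to two conditions. It preserves embeddings, and there is a natural assignment of finite supports $\supp(\sigma)\subseteq Y$ to the elements $\sigma\in W(Y)$ such that
\begin{equation}\label{eq:support}
\supp(\sigma)\subseteq\rng(f)\quad\To\quad\sigma\in\rng(W(f))
\end{equation}
holds for every embedding $f:X\to Y$. For a suborder $a\subseteq Y$ we identify $W(a)$ with the suborder of those $\sigma\in W(Y)$ that have support in~$a$. Note that the image of $\sigma$ under a map $W(g)$ depends only on the restriction of $g$ to $\supp(\sigma)$.

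One calls $W$ \emph{flat} if~(\ref{eq:support}) holds for all quasi embeddings. It is \emph{normal} if $\sigma\leq\tau$ entails that each $x\in\supp(\sigma)$ satisfies $x\leq y$ for some $y\in\supp(\tau)$. It is a $\wpo$-dilator if it preserves well partial orders. With linear orders and well orders in place of partial orders and well partial orders, one obtains the definitions of $\lo$-dilator and $\wo$-dilator.

\begin{definition}
A \emph{linearized order} is a partial order $(P,\leq)$ together with a linear order $\preceq$ on~$P$ that extends~$\leq$. An embedding of linearized orders is an embedding for both $\leq$ and~$\preceq$. We regard each linear order as a linearized order in which the two relations coincide.
\end{definition}

The strict relations will be written $<$ and~$\prec$. For a set~$a$, we write $a\prec y$ if all $x\in a$ satisfy $x\prec y$. When we apply a $\po$-dilator to a linearized order, we apply it to the partial order~$\leq$.

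\begin{definition}\label{def:coherent}
A \emph{partial linearization} $F$ of a $\po$-dilator~$W$ assigns to each linearized order~$P$ a subset $F(P)\subseteq W(P)$ and a linear order $\preceq$ on $F(P)$ that extends the restriction of~$\leq$. For each embedding $f:P\to Q$ of linearized orders, we require that $F(P)$ is the preimage of $F(Q)$ under $W(f)$, and that $W(f)$ preserves~$\preceq$ on~$F(P)$. If we always have $F(P)=W(P)$, we speak of a \emph{coherent linearization}.
\end{definition}

A coherent linearization is thus a lifting of~$W$ to an endofunctor of linearized orders. To construct one, we use the following result (see~\cite[Theorem~1.1]{nesetril-rodl}, and note that finite linearized orders are rigid, so that copies correspond to embeddings).

\begin{theorem}[Ramsey property]\label{thm:ramsey}
For any finite linearized orders $A$ and~$B$ there is a finite linearized order~$C$ with the following property. Whenever the embeddings $A\to C$ are coloured with two colours, there is an embedding $g:B\to C$ such that $g\circ e$ has the same colour for all embeddings $e:A\to B$.
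\end{theorem}

We deduce a functorial version of Szpilrajn's extension theorem.

\begin{theorem}\label{thm:existence}
Any partial linearization $F$ of a $\po$-dilator~$W$ extends to a coherent linearization. In particular, every $\po$-dilator has a coherent linearization.
\end{theorem}
\begin{proof}
Consider $\sigma,\tau\in W(P)$ for a linearized order~$P$. There is a unique embedding $e:A\to P$ with range $\supp(\sigma)\cup\supp(\tau)$ such that $(A,\preceq)$ is an initial segment of~$\mathbb N$ with the usual order. Write $\sigma=W(e)(\sigma_0)$ and $\tau=W(e)(\tau_0)$, and define the type of our pair as
\begin{equation*}
\tp(\sigma,\tau)=(A,\sigma_0,\tau_0).
\end{equation*}
Types are invariant under embeddings of linearized orders, and they form a set~$\Gamma$. Each $G\subseteq\Gamma$ determines relations $\preceq^G$ on all sets $W(P)$, where $\sigma\preceq^G\tau$ stands for $\tp(\sigma,\tau)\in G$. These relations are preserved and reflected along embeddings.

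A \emph{test} consists of a finite linearized order~$B$ and a finite set $S\subseteq W(B)$. We say that $G$ passes the test if $\preceq^G$ is a linear order on~$S$ that extends the restrictions of $\leq$ and of the order on~$F(B)$. Any three elements of an order $W(P)$ lie in $W(B)$ for a finite $B\subseteq P$. Hence a set $G$ that passes all tests yields the required coherent linearization. The sets that pass a given test form a closed subset of the compact space~$2^\Gamma$. Finitely many tests are subsumed by a single one, since finitely many linearized orders embed into their ordered sum. It thus suffices to pass one test~$(B,S)$.

Let $\Gamma_0$ be the finite set of types of pairs from~$S$. By one application of Theorem~\ref{thm:ramsey} for each element of~$\Gamma_0$, we find a finite linearized order $C$ as follows. If each $(A,\sigma_0,\tau_0)\in\Gamma_0$ comes with a $2$-colouring of the embeddings $A\to C$, then a single embedding $g:B\to C$ is homogeneous for all these colourings.

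On $W(C)$, the union of $<$ with the strict order of $F(C)$ has no cycle. Indeed, a cycle would have to include a step of the second kind. Each maximal run of $<$-steps would then connect two elements of~$F(C)$, so that it could be replaced by a step in~$F(C)$. This would give a cycle in a linear order. By Szpilrajn's theorem, we get a linear order $\unlhd$ on $W(C)$ that extends both relations.

For $(A,\sigma_0,\tau_0)\in\Gamma_0$, we colour $e:A\to C$ by the truth value of the inequality $W(e)(\sigma_0)\unlhd W(e)(\tau_0)$. Pick a homogeneous embedding $g:B\to C$, and let $G$ consist of the types in~$\Gamma_0$ for which the constant value is `true'. For $\sigma,\tau\in S$ we get
\begin{equation*}
\sigma\preceq^G\tau\quad\Leftrightarrow\quad W(g)(\sigma)\unlhd W(g)(\tau).
\end{equation*}
As $W(g)$ is injective and preserves both $\leq$ and the order on $F(B)$, the set $G$ passes the test. For the second claim of the theorem, take $F(P)=\emptyset$.
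\end{proof}

We now turn to derivatives. Let $W$ be normal, and put $T=\T W(X)$ for a partial order~$X$. The following facts can be found in~\cite[Sections~2 to~4]{gap}. The set $T$ is the disjoint union of the ranges of two injections $\iota:X\to T$ and $\kappa:W(T)\to T$, which are natural in~$X$. We refer to its elements as terms. The children of a term are given by $\ch(\iota(x))=\emptyset$ and $\ch(\kappa(\sigma))=\supp(\sigma)$. Each term has a finite height
\begin{equation*}
h(t)=\max(\{0\}\cup\{h(s)+1\,|\,s\in\ch(t)\}).
\end{equation*}
The subterms of $t$ are $t$ itself and the subterms of its children. We have $s\leq t$ precisely in the following cases:
\begin{enumerate}[label=(K\arabic*)]
\item $s=\iota(x)$ and $t=\iota(y)$ with $x\leq y$,
\item $s\leq t'$ for some $t'\in\ch(t)$,
\item $s=\kappa(\sigma)$ and $t=\kappa(\tau)$ with $\sigma\leq\tau$ in $W(T)$.
\end{enumerate}
Furthermore, $s\leq t$ implies $h(s)\leq h(t)$. The transformation $\T W$ is a normal $\po$-dilator, and it is a $\wpo$-dilator if $W$ is one.

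The next definition transfers the inequalities of~\cite[Definition~2.5]{bh} to our setting.

\begin{definition}\label{def:BH-order}
Let $E$ be a coherent linearization of a normal $\po$-dilator~$W$, and let $X$ be a linearized order. Consider a linear extension $\preceq$ of $T=\T W(X)$. It makes $T$ into a linearized order, so that $E$ provides a linear order on~$W(T)$. We call $\preceq$ a \emph{Bachmann-Howard order} for~$E$ over~$X$ if the following holds:
\begin{enumerate}[label=(\roman*)]
\item If we have $x\prec y$ in $X$, then we have $\iota(x)\prec\iota(y)$.
\item We have $\iota(x)\prec\kappa(\sigma)$ for all $x\in X$ and $\sigma\in W(T)$.
\item If we have $\sigma\prec\tau$ in $E(T)$ and $\supp(\sigma)\prec\kappa(\tau)$, then we have $\kappa(\sigma)\prec\kappa(\tau)$.
\end{enumerate}
\end{definition}

Note that $\supp(\sigma)\prec\kappa(\sigma)$ is automatic by~(K2). Clause~(iii) refers to an order $E(T)$ that depends on~$\preceq$ itself. We will resolve this circularity in stages, using the following lemma at each stage.

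\begin{lemma}\label{lem:path}
Let $S\subseteq T$ be closed under children, and let $\lhd$ be any strict linear order on~$S$. There is a unique strict linear order $\prec$ on~$S$ such that we have
\begin{enumerate}[label=(\alph*)]
\item $\ch(t)\prec t$ for all $t\in S$,
\item $s\prec t$ whenever we have $s\lhd t$ and $\ch(s)\prec t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\lhd t$, conditions (a) and~(b) make $s\prec t$ equivalent to $\ch(s)\prec t$. This yields uniqueness, by induction on $h(s)+h(t)$.

For existence, we compare finite sequences in~$(S,\lhd)$ lexicographically, with proper initial segments counted as smaller. By recursion on height, we associate with $t\in S$ a $\lhd$-decreasing sequence $c(t)$ of subterms of~$t$. Let $p_t$ be the largest of the sequences $c(s)$ for $s\in\ch(t)$, or the empty sequence if $t$ has no children. Let $u_t$ be the longest initial segment of $p_t$ in which all entries are $\lhd$-above~$t$. We obtain $c(t)$ by appending $t$ to~$u_t$. The map $c$ is injective, so it induces a linear order $\prec$ on~$S$.

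Since $t$ does not occur in~$p_t$, either we have $p_t=u_t$ or the next entry of $p_t$ is $\lhd$-below~$t$. In both cases we get $p_t<c(t)$, which gives~(a). Under the assumptions of~(b) we have $u_s\leq p_s<c(t)$. If $u_s$ is no initial segment of $c(t)$, then $c(s)<c(t)$ follows at once. Otherwise it is a proper initial segment. The next entry $r$ of $c(t)$ satisfies $s\lhd t\unlhd r$, so that we get $c(s)<c(t)$ again.
\end{proof}

We can now establish the lifting result, with no assumption of flatness.

\begin{theorem}\label{thm:derivative}
Let $E$ be a coherent linearization of a normal $\po$-dilator~$W$. Over each linearized order~$X$ there is a unique Bachmann-Howard order for~$E$. These orders form a coherent linearization of the Kruskal derivative~$\T W$.
\end{theorem}
\begin{proof}
Let $T_n$ consist of the terms of height below~$n$. We construct linear extensions $\preceq_n$ of the orders~$T_n$, each extending the previous one. For $T_0=\emptyset$ there is nothing to do. Given~$\preceq_n$, we view $T_n$ as a linearized order. Any $\kappa(\sigma)\in T_{n+1}$ has $\sigma\in W(T_n)$. Let $\lhd_{n+1}$ be the linear order on $T_{n+1}$ that begins with the terms $\iota(x)$, ordered as in $(X,\prec)$, and continues with the terms $\kappa(\sigma)$, ordered as in~$E(T_n)$. Apply Lemma~\ref{lem:path} to $\lhd_{n+1}$ in order to obtain~$\preceq_{n+1}$.

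For $n>0$, the inclusion of $T_{n-1}$ into $T_n$ is an embedding of linearized orders. By coherence, $\lhd_{n+1}$ restricts to $\lhd_n$. The uniqueness in Lemma~\ref{lem:path} then shows that $\preceq_{n+1}$ restricts to~$\preceq_n$.

Next, we check that $s<t$ implies $s\prec_{n+1}t$ for $s,t\in T_{n+1}$. In case~(K1) we have $s\lhd_{n+1}t$ and $\ch(s)=\emptyset$, so that (b) applies. In case~(K2) we have $s\leq t'$ with $t'\in\ch(t)$. Both $s$ and $t'$ lie in $T_n$, and we get $s\preceq_n t'\prec_{n+1}t$. In case~(K3) we have $s=\kappa(\sigma)$ and $t=\kappa(\tau)$ with $\sigma<\tau$, which entails $s\lhd_{n+1}t$. By normality, each $s'\in\ch(s)$ satisfies $s'\leq t'$ for some $t'\in\ch(t)$. As before we get $s'\prec_{n+1}t$, and (b) yields $s\prec_{n+1}t$.

The union of the relations $\preceq_n$ is thus a linear extension of~$T$. By coherence and~(b), it satisfies the three clauses of Definition~\ref{def:BH-order}. Conversely, assume that some Bachmann-Howard order agrees with $\preceq_n$ on~$T_n$. By coherence, it satisfies (a) and~(b) on~$T_{n+1}$ with respect to $\lhd_{n+1}$, so it agrees with $\preceq_{n+1}$. This proves uniqueness.

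Finally, let $f:X\to Y$ be an embedding of linearized orders. Then $g=\T W(f)$ is an embedding of partial orders with $g\circ\iota=\iota\circ f$ and $g\circ\kappa=\kappa\circ W(g)$. Pull back the Bachmann-Howard order over~$Y$ along~$g$. This gives a linear extension of $\T W(X)$ for which $g$ is an embedding of linearized orders. Hence $W(g)$ preserves the orders provided by~$E$, and clauses (i) to~(iii) carry over to the pull-back. By uniqueness, the latter is the Bachmann-Howard order over~$X$. So $g$ preserves the Bachmann-Howard orders, as required.
\end{proof}

The coherent linearization from the theorem will be denoted by $\vartheta E$ and called the \emph{Bachmann-Howard derivative} of~$E$.

\section{Application, part~1: linearizing arbitrary Kruskal derivatives}\label{sect:application-1}

In this section we relate $\vartheta E$ to the derivatives from~\cite{bh}, and we obtain the promised strengthening of~\cite[Theorem~4.8]{bh}.

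A Bachmann-Howard fixed point of an $\lo$-dilator $D$ over a linear order~$X$ is a linear order~$Z$ with an embedding $\iota:X\to Z$ and a function $\vartheta:D(Z)\to Z$, subject to the following conditions. All values of $\iota$ and all elements of $\supp(\sigma)$ lie below $\vartheta(\sigma)$. If we have $\sigma<\tau$ and $\supp(\sigma)$ lies below $\vartheta(\tau)$, then we have $\vartheta(\sigma)<\vartheta(\tau)$. The order $\vartheta D(X)$ is the initial such fixed point, i.\,e., it has a unique embedding into any other one that commutes with $\iota$ and~$\vartheta$. It is the disjoint union of the ranges of the injections $\iota$ and~$\vartheta$, and its elements have finite heights, as for Kruskal derivatives (see~\cite[Theorem~2.9]{bh} and its proof).

A quasi embedding $\nu:D\To W\res\lo$ is a natural family of quasi embeddings $\nu_X:D(X)\to W(X)$, indexed by the linear orders. It always preserves supports, by~\cite[Lemmas~4.2 and~4.4]{frw}. It is a linearization if each $\nu_X$ is surjective. For normal~$W$, \cite[Theorem~4.2]{bh} provides a unique quasi embedding $\nu^+:\vartheta D\To\T W\res\lo$ with
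\begin{equation}\label{eq:nu-plus}
\nu^+_X\circ\iota=\iota\qquad\text{and}\qquad\nu^+_X\circ\vartheta=\kappa\circ W(\nu^+_X)\circ\nu_{\vartheta D(X)}.
\end{equation}

\begin{definition}
For a linearized order $P$ we write $P^\ell=(P,\preceq)$. The identity is a quasi embedding $j_P:P^\ell\to(P,\leq)$. Given $\nu:D\To W\res\lo$, we put
\begin{equation*}
\overline\nu_P=W(j_P)\circ\nu_{P^\ell}:D(P^\ell)\to W(P).
\end{equation*}
A coherent linearization $E$ of~$W$ \emph{extends} $\nu$ if each $\overline\nu_P$ is an embedding of $D(P^\ell)$ into the linear order of~$E(P)$.
\end{definition}

The following is our main theorem. A quasi embedding $\nu$ as in the statement always exists, as $D$ may be empty.

\begin{theorem}\label{thm:main}
Let $\nu:D\To W\res\lo$ be a quasi embedding of an $\lo$-dilator into a normal $\po$-dilator.
\begin{enumerate}[label=(\alph*)]
\item Some coherent linearization $E$ of~$W$ extends~$\nu$.
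\item For any such $E$, the coherent linearization $\vartheta E$ of $\T W$ extends~$\nu^+$.
\item The restriction of $\vartheta E$ to linear orders is an $\lo$-dilator that linearizes~$\T W$ and contains $\vartheta D$ via~$\nu^+$. It is a $\wo$-dilator if $W$ is a $\wpo$-dilator.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $F(P)$ be the range of $\overline\nu_P$, with the linear order inherited from $D(P^\ell)$. This order extends~$\leq$, since $\overline\nu_P$ is a quasi embedding. For an embedding $f:P\to Q$ of linearized orders, naturality yields $W(f)\circ\overline\nu_P=\overline\nu_Q\circ D(f)$. So $W(f)$ embeds $F(P)$ into~$F(Q)$. If we have $W(f)(\sigma)=\overline\nu_Q(d)$, then the support of $d$ lies in $\rng(f)$. We get $d=D(f)(d_0)$ for some~$d_0$, and hence $\sigma=\overline\nu_P(d_0)\in F(P)$. Thus $F$ is a partial linearization, and Theorem~\ref{thm:existence} applies.

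(b) Given a linearized order~$X$, consider the linearized order $T=\vartheta E(X)$. As $\overline\nu_T$ preserves supports and the linear order, Definition~\ref{def:BH-order} shows that $(T^\ell,\iota,\kappa\circ\overline\nu_T)$ is a Bachmann-Howard fixed point of~$D$ over~$X^\ell$. By initiality we get an embedding $g:\vartheta D(X^\ell)\to T^\ell$ with $g\circ\iota=\iota$ and $g\circ\vartheta=\kappa\circ\overline\nu_T\circ D(g)$. Since $\nu$ is natural, the quasi embedding $q=j_T\circ g$ satisfies
\begin{equation*}
q\circ\iota=\iota\qquad\text{and}\qquad q\circ\vartheta=\kappa\circ W(q)\circ\nu_{\vartheta D(X^\ell)}.
\end{equation*}
By~(\ref{eq:nu-plus}) and the naturality of $\iota$ and~$\kappa$, the same equations hold for $\T W(j_X)\circ\nu^+_{X^\ell}$ in place of~$q$. They determine $q(\vartheta(\sigma))$ from the values of $q$ on $\supp(\sigma)$. So the two maps agree, by induction on height. This means that $\T W(j_X)\circ\nu^+_{X^\ell}$ is an embedding into~$T^\ell$, as claimed.

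(c) On linear orders, any coherent linearization is an $\lo$-dilator, with the supports of the underlying $\po$-dilator. The identity maps form a linearization. The claim about $\vartheta D$ is a case of~(b). Finally, $\T W$ is a $\wpo$-dilator if $W$ is one, and linear extensions of well partial orders are well orders.
\end{proof}

If $W$ is flat and $\nu$ is a linearization, then each $\overline\nu_P$ is bijective. In this case $E$ is unique, and by~\cite[Theorem~4.8]{bh} the dilator in~(c) is just~$\vartheta D$. Here is a case that the cited theorem does not cover.

\begin{example}\label{ex:antichains}
Let $\mathcal A(P)$ be the set of finite antichains in~$P$, where $a\leq b$ holds if each $x\in a$ satisfies $x\leq y$ for some $y\in b$. Quasi embeddings preserve antichains. With $\supp(a)=a$, we obtain a normal $\wpo$-dilator, by Higman's lemma. It is not flat, and on a linear order it only sees sets with at most one element.

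For $a\neq b$, declare that $a\prec b$ holds if the $\preceq$-largest element $x$ of the symmetric difference lies in~$b$. This is a coherent linearization. Indeed, if we had $a<b$ and $x\in a$, we would get $x<y$ for some $y\in b$. Since $a$ is an antichain, $y$ would be a larger element of the symmetric difference. The derivative of this linearization orders all hereditarily finite antichains in $\T\mathcal A(X)$. In contrast, the range of any map $\nu^+_X$ contains only terms with at most one child.
\end{example}

Since coherent linearizations are endofunctors, they can be composed. Normal $\po$-dilators are closed under composition as well (see~\cite{gap}). By induction on~$n$, Theorem~\ref{thm:derivative} thus yields the following.

\begin{corollary}
Let $E$ be a coherent linearization of a normal $\po$-dilator~$W$. Let $\mathbb T_0$ and $E_0$ be the identity functors, and put
\begin{equation*}
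\mathbb T_{n+1}=\mathbb T_n\circ\T(W\circ\mathbb T_n)\qquad\text{and}\qquad E_{n+1}=E_n\circ\vartheta(E\circ E_n).
\end{equation*}
Then $E_n$ is a coherent linearization of $\mathbb T_n$ for every~$n$.
\end{corollary}

When $W$ forms finite multisets, $\mathbb T_n(0)$ is the order of trees with $n$ labels and Friedman's strong gap condition~\cite{gap}. A linearization of this shape was sketched in the introduction of~\cite{bh}.

Although we have used compactness, the existence result is effective. We call $W$ computable if the sets $W(A)\subseteq\mathbb N$, their orders, the supports and the maps $W(f)$ are uniformly computable for finite orders on initial segments of~$\mathbb N$. Computable coherent linearizations are defined in the same way.

\begin{proposition}
Every computable $\po$-dilator $W$ has a computable coherent linearization.
\end{proposition}
\begin{proof}
We code the types from the proof of Theorem~\ref{thm:existence} by natural numbers. Let $F_n(P)$ consist of those $\sigma\in W(P)$ for which $\tp(\sigma,\sigma)$ has a code below~$n$. Pairs of such elements have only finitely many types, which can be listed effectively. One can decide whether a given set of these types defines a partial linearization with domain~$F_n$. Indeed, the conditions involve three elements at a time, so they only need to be checked on linearized orders of bounded size. By Theorem~\ref{thm:existence}, every partial linearization with domain $F_n$ extends to one with domain~$F_{n+1}$. We can thus find successive extensions by finite search and take their union.
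\end{proof}

\section{Theory, part~2: the necessity of flatness}\label{sect:theory-2}

We now determine exactly when $\vartheta D$ already exhausts the Kruskal derivative. An $\lo$-dilator is called constant if all its elements have empty support. A sum of partial orders will always denote their disjoint union, with no inequalities between the summands.

\begin{theorem}\label{thm:flat}
Let $\nu:D\To W\res\lo$ be a quasi embedding of an $\lo$-dilator into a normal $\po$-dilator.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is not constant, then $\nu^+$ is a linearization if, and only if, $\nu$ is a linearization and $W$ is flat.
\item If $D$ is constant, then $\nu^+$ is a linearization if, and only if, $\nu_0$ is surjective and all elements of $W(X+W(0))$ have empty support, for each linear order~$X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The implication from right to left is~\cite[Theorem~4.8]{bh}. For the converse, assume that $\nu^+$ is a linearization, and put $T=\T W(\omega)$.

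We first show that $T$ has antichains of every finite size. As $D$ is not constant and $\nu$ preserves supports, there is a finite chain $n=\{0,\dots,n-1\}$ with $n\geq 1$ and an element $\rho\in W(n)$ with support~$n$. For $n\leq x<\omega$ we define
\begin{equation*}
t_0(x)=\iota(x)\qquad\text{and}\qquad t_{i+1}(x)=\kappa(W(f)(\rho)),
\end{equation*}
where $f:n\to T$ enumerates the chain $\iota(0)<\dots<\iota(n-2)<t_i(x)$. By induction on~$i$, the term $t_i(x)$ has height~$i$, and $\iota(y)\leq t_i(x)$ is equivalent to $y\leq x$. In particular, the given terms do form a chain. It follows that $t_i(x)\leq t_j(y)$ requires both $i\leq j$ and $x\leq y$. For any $m\in\mathbb N$, we thus get an antichain
\begin{equation*}
A=\{t_i(n+m-i)\,|\,i<m\}
\end{equation*}
with $m$ elements. Let $a\subseteq\vartheta D(\omega)$ be the preimage of $A$ under the bijection $\nu^+_\omega$, and let $q:a\to A$ be the restriction of that bijection.

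We claim that $W(q)\circ\nu_a:D(a)\to W(A)$ is surjective. Given $\sigma\in W(A)$, the term $\kappa(\sigma)$ lies in the range of~$\nu^+_\omega$. By~(\ref{eq:nu-plus}) and the injectivity of~$\kappa$, we get
\begin{equation*}
\sigma=W(\nu^+_\omega)\circ\nu_{\vartheta D(\omega)}(d)\quad\text{for some }d\in D(\vartheta D(\omega)).
\end{equation*}
A comparison of supports shows $\supp(d)\subseteq a$. So we have $d\in D(a)$ and $\sigma=W(q)\circ\nu_a(d)$, as claimed. Both $W(q)$ and $\nu_a$ are injective, hence both are bijective. Since $m$ was arbitrary, $\nu$ is surjective on all finite linear orders. As supports are finite, it is a linearization.

Now let $f:P\to Q$ be a bijective quasi embedding between partial orders with $m$ elements. A linear extension of $P$ gives a bijective quasi embedding $a\to P$, and any bijection $Q\to A$ is a quasi embedding. The composition
\begin{equation*}
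a\longrightarrow P\xrightarrow{\ f\ }Q\longrightarrow A
\end{equation*}
differs from $q$ by a permutation of~$A$, which is an automorphism. Hence its image under~$W$ is bijective. All three factors of this image are injective, so $W(f)$ is bijective. Finally, consider any quasi embedding $g:X\to Y$ and any $\sigma\in W(Y)$ with $\supp(\sigma)\subseteq\rng(g)$. Apply the previous observation to the restriction of $g$ that maps onto $\supp(\sigma)$. This yields $\sigma\in\rng(W(g))$, so that $W$ is flat.

(b) By (K1) to~(K3), the terms of height zero in $\T W(X)$ form a suborder $T_1$ that is isomorphic to $X+W(0)$. As $D$ is constant, (\ref{eq:nu-plus}) shows that the range of $\nu^+_X$ is contained in~$T_1$, with equality precisely if $\nu_0$ is surjective. We have $T_1=\T W(X)$ precisely if there is no term of height one, i.\,e., if all elements of $W(T_1)$ have empty support.
\end{proof}

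The theorem concerns the canonical maps~$\nu^+$. One might still hope to linearize $\T W$ by some other order $\vartheta D$ and some other family of maps. This can be impossible for reasons of cardinality alone.

\begin{example}\label{ex:impossible}
Let $W(P)\subseteq\mathcal A(P)$ consist of the antichains with zero or two elements (cf.~Example~\ref{ex:antichains}). This is a normal $\wpo$-dilator. The only element of $\T W(0)$ is $\kappa(\emptyset)$. Over the order $1=\{0\}$ we get the incomparable terms $\iota(0)$ and $\kappa(\emptyset)$, and a third term with these two as children. The third term lies above the others, so no further antichain of size two arises. Hence $\T W(1)$ has three elements.

Assume that some $\lo$-dilator $D$ satisfies $|\vartheta D(0)|=1$ and $|Z|=3$ for $Z=\vartheta D(1)$. Recall that $\vartheta D(X)$ is in bijection with the disjoint union of $X$ and $D(\vartheta D(X))$. We get $|D(0)|\leq 1$ and $|D(Z)|=2$, so some $\sigma\in D(Z)$ has non-empty support. This support lies below $\vartheta(\sigma)$, which means that it has one or two elements. Now $Z$ has three subsets of that size, and each is the support of a copy of~$\sigma$. This contradicts $|D(Z)|=2$. Thus $\T W$ is not linearized by the Bachmann-Howard derivative of any $\lo$-dilator.
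\end{example}

\section{Application, part~2: maximal order types}\label{sect:application-2}

In this section we compare the order types of our linearizations with the largest possible ones. For a well partial order~$P$, let $o(P)$ be the maximal order type of a linear extension. We use the following facts, which go back to de Jongh and Parikh~\cite{djp} (see also~\cite[Section~2.1]{mrw-bachmann}). The maximum is attained. If $Q$ has a quasi embedding into~$P$, then we have $o(Q)\leq o(P)$. For $p\in P$ and $L(p)=\{q\in P\,|\,p\not\leq q\}$, we have $o(L(p))<o(P)$.

Given an infinite countable ordinal~$\alpha$, we fix a well order $\leq_\alpha$ of type~$\alpha$ on~$\mathbb N$. Let $m\sqsubseteq n$ be the conjunction of $m\leq n$ and $m\leq_\alpha n$. As an intersection of two well orders, this is a well partial order. It satisfies $o(\mathbb N,\sqsubseteq)\geq\alpha$.

Our first result shows that coherent linearizations add something even for flat dilators.

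\begin{proposition}\label{prop:longer}
There is a countable ordinal $\gamma$ such that, for any infinite countable~$\alpha$, some flat normal $\wpo$-dilator $W$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item For each quasi embedding $D\To W\res\lo$, the order type of $\vartheta D(0)$ is at most~$\gamma$.
\item For some coherent linearization $E$ of $W$, the order type of $\vartheta E(0)$ is at least~$\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $W'(P)=\{\star\}+\mathbb N\times P\times P$, with the product order on the second summand, and let $\gamma=o(\T W'(0))$. We give $W$ the same underlying sets, maps and supports as~$W'$. In $W(P)$, the inequality $(m,x,y)\leq(n,x',y')$ holds if it holds in $W'(P)$ and, in addition, we have
\begin{equation*}
m\leq_\alpha n\quad\text{or}\quad x\leq y'\quad\text{or}\quad y\leq x'.
\end{equation*}
This is transitive: if one of the last two alternatives holds for one of two consecutive inequalities, it also holds for their composite. The order is reflected along quasi embeddings and preserved along embeddings. It contains the product order of $(\mathbb N,\sqsubseteq)\times P\times P$. So $W$ is a flat normal $\wpo$-dilator.

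If $P$ is linear, we have $x\leq y\leq y'$ or $y\leq x\leq x'$, so that the additional condition is automatic. Thus $W$ and $W'$ agree on linear orders. A quasi embedding as in~(a) therefore lifts to a quasi embedding $\vartheta D(0)\to\T W'(0)$, which yields the bound.

For~(b), let $\star$ be the smallest element of $E(P)$. Compare triples $(n,x,y)$ first by $x$, then by~$y$, and then by~$n$. In the last step, use $\leq_\alpha$ if $x$ and $y$ are incomparable in $(P,\leq)$, and the usual order otherwise. This is a coherent linearization of~$W$. Writing $\circ=\kappa(\star)$, consider the terms
\begin{equation*}
s=\kappa(1,\circ,\circ)\qquad\text{and}\qquad t=\kappa(0,\kappa(0,\circ,\circ),\circ).
\end{equation*}
We have $s\not\leq t$ because $t$ only involves the label~$0$, and $t\not\leq s$ because of heights. By Definition~\ref{def:BH-order}(iii), the terms $\kappa(n,s,t)$ are ordered according to $\leq_\alpha$ in~$\vartheta E(0)$.
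\end{proof}

In particular, $o(\T W(0))$ cannot be bounded in terms of the restriction of a flat dilator $W$ to linear orders. We now show that even the coherent linearizations need not reach the maximal order type.

Fix a normal $\wpo$-dilator $V$ that is countable, in the sense that its values on finite orders are countable. With product orders on both summands, we put
\begin{equation*}
U(P)=P\times P+P\times V(P).
\end{equation*}
This is a countable normal $\wpo$-dilator in which all supports are non-empty. It is flat if $V$ is. For $\sigma,\tau\in U(P)$, we write $\sigma\ll\tau$ if each $x\in\supp(\sigma)$ satisfies $x<y$ for some $y\in\supp(\tau)$.

\begin{definition}\label{def:counterexample}
Let $W(P)=\{\star\}+\mathbb N\times U(P)$, where the second summand is ordered by
\begin{equation*}
(m,\sigma)\leq(n,\tau)\quad\Leftrightarrow\quad(m\sqsubseteq n\text{ and }\sigma\leq\tau)\text{ or }(m<n\text{ and }\sigma\ll\tau).
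\end{equation*}
Maps and supports are inherited from~$U$, with $\supp(\star)=\emptyset$.
\end{definition}

As $U$ is normal, composing $\ll$ with $\leq$ on either side yields $\ll$ again. This gives transitivity. For antisymmetry, note that two opposite inequalities force $m=n$. The relation $\ll$ is reflected along quasi embeddings and preserved along embeddings. Also, our order contains the product order of $(\mathbb N,\sqsubseteq)\times U(P)$. So $W$ is a normal $\wpo$-dilator, which is flat if $V$ is.

For the rest of this section we write $T=\T W(0)$ and $\circ=\kappa(\star)$. As supports in $U$ are non-empty, $\circ$ is a subterm of every term, and hence the least element of~$T$. The number $n$ is called the root label of $\kappa(n,\sigma)$. The labels of a term are the root labels of its subterms. We abbreviate
\begin{equation*}
n[s,t]=\kappa(n,(s,t))\qquad\text{and}\qquad\ell(n)=n[\circ,\circ].
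\end{equation*}
When $V$ is empty, $T$ consists of the binary trees with labels from~$\mathbb N$ at inner nodes. In any case we have
\begin{equation}\label{eq:leaves}
\ell(m)\leq\ell(n)\quad\Leftrightarrow\quad m\sqsubseteq n,
\end{equation}
which entails $o(T)\geq\alpha$.

For $k\in\mathbb N$, let $e_k(t)$ be the largest number of labels above~$k$ on a branch of~$t$. Formally, we put $e_k(\circ)=0$, and $e_k(\kappa(n,\sigma))$ is the maximum of $e_k$ on $\supp(\sigma)$, increased by one if we have $n>k$. In case~(K3), the root label can only increase, and each child on the left lies below some child on the right. By induction on $h(t)$, it follows that $s\leq t$ implies $e_k(s)\leq e_k(t)$. We put
\begin{equation*}
A^j_k=\{t\in T\,|\,e_k(t)\leq j\}.
\end{equation*}
Every coherent linearization has to exhaust $T$ in one of two ways.

\begin{lemma}\label{lem:dichotomy}
Let $E$ be a coherent linearization of~$W$. For $t\in T$, let $I(t)$ be the set of predecessors of $t$ in $\vartheta E(0)$. One of the following holds:
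\begin{enumerate}[label=(\alph*)]
\item Each $I(t)$ is contained in $A^0_m$ for some~$m$.
\item There is a $k$ such that each $I(t)$ is contained in $A^j_k$ for some~$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u_n(x)=(n,(x,x))\in W(P)$ for $x\in P$. Given $k$ and~$m$, consider the inequality
\begin{equation}\label{eq:jump}
u_k(y)\prec u_m(x)\qquad\text{for }x<y.
\end{equation}
By coherence, its truth does not depend on the linearized order~$P$ or on the pair $x<y$.

First assume that each $k$ admits an $m$ for which~(\ref{eq:jump}) holds. Given $t\in T$, choose $k$ above all labels of~$t$, and a corresponding~$m$. Extend the linearized order $T$ by a new least element $x$ and a new greatest element~$y$. For $k'<k$ and $m'>m$ and any $\sigma,\tau\in U(T)$, we get
\begin{equation*}
(k',\sigma)<u_k(y)\prec u_m(x)<(m',\tau).
\end{equation*}
By coherence, we have $(k',\sigma)\prec(m',\tau)$ in~$E(T)$. Using Definition~\ref{def:BH-order}(iii), an induction shows that all subterms of $t$ precede $\kappa(m',\tau)$. So $t$ precedes every term that has a label above~$m$. This means $I(t)\subseteq A^0_m$, and (a) holds.

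In the remaining case, there is a $k$ such that $x<y$ implies $u_m(x)\prec u_k(y)$ for all~$m$. We first observe that
\begin{equation}\label{eq:unary}
x\prec y\quad\To\quad u_k(x)\prec u_k(y)
\end{equation}
holds in any linearized order. This is clear for $x<y$. If it failed for one incomparable pair, it would fail for all, by coherence. Consider three points $a\prec b\prec c$ for which $a<c$ is the only strict inequality of the partial order. We would get the cycle $u_k(c)\prec u_k(b)\prec u_k(a)\prec u_k(c)$, which is impossible.

Now consider $(n,\sigma)\in W(T)$ and $y\in T$ with $\supp(\sigma)\prec y$. Extend the linearized order $\supp(\sigma)\cup\{y\}$ by two points $x<z$. In the partial order, these lie above $\supp(\sigma)$ and are incomparable with~$y$. In the linear order, they come directly before~$y$. By the case assumption and~(\ref{eq:unary}), we get
\begin{equation*}
(n,\sigma)<u_{n+1}(x)\prec u_k(z)\prec u_k(y).
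\end{equation*}
So we have $(n,\sigma)\prec u_k(y)$ in $E(T)$. Define an increasing sequence of terms by $y_0=\circ$ and $y_{j+1}=k[y_j,y_j]$. If all children of $\kappa(n,\sigma)$ precede~$y_j$, then Definition~\ref{def:BH-order}(iii) yields $\kappa(n,\sigma)\prec y_{j+1}$. By induction on height, every term precedes some~$y_j$.

To obtain~(b), it remains to prove $I(y_j)\subseteq A^j_k$. We show that $e_k(t)>j$ implies $y_j<t$, by induction on~$j$. For $j=0$ it suffices to note $t\neq\circ$. If we have $e_k(t)>j+1$, then $t$ has a subterm $\kappa(n,\sigma)$ with $n>k$ that has a child $s$ with $e_k(s)>j$. Inductively we get $y_j<s$ and hence $u_k(y_j)<(n,\sigma)$. This yields $y_{j+1}<\kappa(n,\sigma)\leq t$.
\end{proof}

In the first alternative, the linearization is unaffected by the size of~$\alpha$, as we shall see. In the second one, it loses the strength of the labels above $k+1$. The latter is made precise by the following coding.

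\begin{lemma}\label{lem:coding}
For each $k\in\mathbb N$ there is a term $t^*\in T$ such that all the orders $A^j_k$ have quasi embeddings into $L(t^*)$.
\end{lemma}
\begin{proof}
Abbreviate $e=e_k$ and $A^j=A^j_k$, and put $c=k+1$. We will construct quasi embeddings $g_j:A^j\to T$ with two properties:
\begin{enumerate}[label=(\roman*)]
\item We have $e(g_j(t))=2j$ for all $t\in A^j$.
\item Any subterm of $g_j(t)$ with root label above $c$ has the form $\ell(n)$.
\end{enumerate}
We can then take $t^*=(c+1)[\ell(0),\ell(0)]$. Indeed, if we have $t^*\leq t$, then (K3) holds between $t^*$ and some subterm of~$t$. This subterm has a root label above~$c$ and, by normality, a child different from~$\circ$. So (ii) ensures that $g_j$ has values in~$L(t^*)$.

Let $g_0$ be the inclusion. Given $g_j$, we define $g=g_{j+1}$ on $A^{j+1}$ by
\begin{align*}
g(\circ)&=c\big[c[g_j(\circ),g_j(\circ)],\circ\big],\\
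g(\kappa(n,\sigma))&=c\big[\kappa(c,U(g_j)(\sigma)),\ell(n)\big]&&\text{for }n>k,\\
g(\kappa(n,\sigma))&=\kappa(n,U(g)(\sigma))&&\text{for }n\leq k.
\end{align*}
In the second clause, the support of $\sigma$ lies in~$A^j$. The third clause is a recursion, which requires $g$ to be a quasi embedding on $\supp(\sigma)$. We therefore show, by induction on~$r$, that $g$ is defined and a quasi embedding on the terms of height below~$r$, with (i) and~(ii). In the induction step, the new values are defined by the induction hypothesis. They satisfy (i) and~(ii) by inspection, where (i) uses that supports in $U$ are non-empty.

It remains to deduce $s\leq t$ from $g(s)\leq g(t)$. We use a side induction on $h(t)$. As $\circ$ is the least term, we may assume $s=\kappa(m,\sigma)$.

First suppose that $g(t)$ is given by one of the first two clauses. Then $e$ is at most $2j+1$ on the children of $g(t)$, while we have $e(g(s))=2j+2$. So the inequality $g(s)\leq g(t)$ holds by~(K3). By normality, $e$ is at most $2j+1$ on the children of $g(s)$ as well, which forces $m>k$. Both root labels are now equal to~$c$, so the two pairs of children are compared componentwise. In the second component, $\ell(m)\not\leq\circ$ excludes $t=\circ$. We thus have $t=\kappa(n,\tau)$ with $n>k$, and~(\ref{eq:leaves}) yields $m\sqsubseteq n$. In the first component we get
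\begin{equation*}
\kappa(c,U(g_j)(\sigma))\leq\kappa(c,U(g_j)(\tau)).
\end{equation*}
Here $e$ has value $2j+1$ on the left term and $2j$ on the children of the right term. So this inequality holds by~(K3) as well, which gives $U(g_j)(\sigma)\leq U(g_j)(\tau)$. As $U(g_j)$ is a quasi embedding, we obtain $\sigma\leq\tau$ and then $s\leq t$.

Now suppose that we have $t=\kappa(n,\tau)$ with $n\leq k$. If $g(s)\leq g(t)$ holds by~(K2), then we have $g(s)\leq g(t')$ for a child $t'$ of~$t$, and the side induction hypothesis yields $s\leq t'\leq t$. If it holds by~(K3), then the root label of $g(s)$ is at most $n<c$, which forces $m\leq k$. In this case we have $W(g)(m,\sigma)\leq W(g)(n,\tau)$. By the main induction hypothesis, $g$ is a quasi embedding on $\ch(s)\cup\ch(t)$. We get $(m,\sigma)\leq(n,\tau)$ and hence $s\leq t$.
\end{proof}

For a suitable choice of $\alpha$, both alternatives fall short of the maximal order type.

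\begin{theorem}\label{thm:not-maximal}
For any countable normal $\wpo$-dilator~$V$, there is a countable normal $\wpo$-dilator~$W$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item The orders $P\times P$ and $P\times V(P)$ embed naturally into $W(P)$. If $V$ is flat, then so is~$W$.
\item For every coherent linearization $E$ of~$W$, the order type of $\vartheta E(0)$ is strictly below $o(\T W(0))$.
\item For every quasi embedding $D\To W\res\lo$, the order type of $\vartheta D(0)$ is strictly below $o(\T W(0))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $W$ as in Definition~\ref{def:counterexample}, for an ordinal $\alpha$ that remains to be chosen. Part~(a) is witnessed by $\sigma\mapsto(0,\sigma)$.

The order $A^0_m$ is generated by $\star$ and the pairs $(n,\sigma)$ with $n\leq m$. Its construction depends only on $V$ and on the restriction of $\sqsubseteq$ to $\{0,\dots,m\}$. So as $m$, $\alpha$ and $\leq_\alpha$ vary, only countably many orders $A^0_m$ arise, up to isomorphism. Each of them is a countable well partial order. Let $\beta$ be the supremum of their maximal order types, which is countable. We choose an infinite countable ordinal $\alpha>\beta$.

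Consider a coherent linearization~$E$. As every term is a child of another one, $\vartheta E(0)$ has no largest element. Its order type is thus the supremum of the order types of the sets $I(t)$. In case~(a) of Lemma~\ref{lem:dichotomy}, this supremum is at most $\beta$, and~(\ref{eq:leaves}) yields $\beta<\alpha\leq o(T)$. In case~(b), Lemma~\ref{lem:coding} shows that it is at most
\begin{equation*}
\sup_{j\in\mathbb N}o(A^j_k)\leq o(L(t^*))<o(T).
\end{equation*}
This proves~(b). To deduce~(c), note that Theorem~\ref{thm:main} embeds $\vartheta D(0)$ into $\vartheta E(0)$ for a suitable coherent linearization~$E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bpt} M.~Bodirsky, M.~Pinsker and T.~Tsankov, \emph{Decidability of definability}, Journal of Symbolic Logic \textbf{78} (2013), 1036--1054.

\bibitem{gap} A.~Freund, \emph{From Kruskal's theorem to Friedman's gap condition}, Mathematical Structures in Computer Science \textbf{30} (2020), 952--975; arXiv:2003.02714.

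\bibitem{bh} A.~Freund, \emph{Bachmann-Howard derivatives}, arXiv:2105.09915, 2021.

\bibitem{frw} A.~Freund, M.~Rathjen and A.~Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), article 108265.

\bibitem{girard} J.-Y.~Girard, \emph{$\Pi^1_2$-logic, part~1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{hasegawa} R.~Hasegawa, \emph{An analysis of divisibility orderings and recursive path orderings}, Advances in Computing Science (ASIAN~'97), Lecture Notes in Computer Science, vol.~1345, Springer, 1997, pp.~283--296.

\bibitem{djp} D.~H.~J.~de~Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indagationes Mathematicae \textbf{39} (1977), 195--207.

\bibitem{kamin-levy} S.~Kamin and J.-J.~L\'evy, \emph{Two generalizations of the recursive path ordering}, unpublished note, University of Illinois, 1980.

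\bibitem{kpt} A.~S.~Kechris, V.~G.~Pestov and S.~Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geometric and Functional Analysis \textbf{15} (2005), 106--189.

\bibitem{mrw-bachmann} J.~van der Meeren, M.~Rathjen and A.~Weiermann, \emph{An order-theoretic characterization of the Howard-Bachmann-hierarchy}, Archive for Mathematical Logic \textbf{56} (2017), 79--118; arXiv:1411.4481.

\bibitem{mrw-linear} J.~van der Meeren, M.~Rathjen and A.~Weiermann, \emph{Ordinal notation systems corresponding to Friedman's linearized well-partial-orders with gap-condition}, Archive for Mathematical Logic \textbf{56} (2017), 607--638.

\bibitem{nesetril-rodl} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Ramsey partial orders from acyclic graphs}, Order \textbf{35} (2018), 293--300; arXiv:1608.04662.

\bibitem{ptw} M.~Paoli, W.~T.~Trotter and J.~W.~Walker, \emph{Graphs and orders in Ramsey theory and in dimension theory}, Graphs and Order (I.~Rival, ed.), Reidel, 1985, pp.~351--394.

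\bibitem{pruss} A.~R.~Pruss, \emph{Linear extensions of orders invariant under abelian group actions}, arXiv:1309.7295, 2013.

\bibitem{simpson} S.~G.~Simpson, \emph{Nonprovability of certain combinatorial properties of finite trees}, Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, pp.~87--117.

\bibitem{sokic} M.~Soki\'c, \emph{Ramsey properties of finite posets}, Order \textbf{29} (2012), 1--30.

\bibitem{uftring} P.~Uftring, \emph{Maximal order types for sequences with gap condition}, arXiv:2507.21877, 2025.

\end{thebibliography}

\end{document}
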